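# Exact boundary of the ferromagnetic phase of the *XXZ* chain with next-nearest-neighbor interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-1/2 *XXZ* chain with nearest-neighbor exchange $J_1$, next-nearest-neighbor exchange $J_2=\alpha J_1$, and anisotropies $\Delta_2=-\Delta_1=\Delta$. For every $\Delta\ge10$ we prove that the fully polarized phase ends exactly at $\alpha_c=\Delta/(\Delta+\sqrt{\Delta^2+2\Delta+2})$. The proof covers any number of reversed spins. We also prove that the adjacent phase is an unsaturated ferromagnet. Its magnetization leaves saturation as $(\alpha-\alpha_c)^{1/2}$, with an amplitude that we obtain in closed form. The same method proves the two-magnon formula for the saturation field in an explicit range of parameters.

## I. Introduction

Chains of edge-sharing CuO$_4$ plaquettes can combine a ferromagnetic nearest-neighbor (NN) exchange with an antiferromagnetic next-NN exchange [1]. They have motivated much work on the *XXZ* chain with both couplings. Somma and Aligia [2] obtained its phase diagram for $\Delta_2=|\Delta_1|<1.2$ by diagonalizing small rings. For $\Delta_1<-1$ they found a fully polarized ferromagnet (F), followed at larger $\alpha$ by an antiferromagnet with order $\uparrow\uparrow\downarrow\downarrow$. A narrow region of intermediate magnetization seemed to vanish with increasing size.

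For stronger anisotropy, a partially polarized phase between these two was found by expansions around the Ising limit and by exact diagonalization [3,4]. It was later described by bosonization [5] and mapped with matrix product states [6]. It is attributed to the condensation of magnon bound states, which contain more magnons as the anisotropy decreases [4,6].

The two-magnon problem has been solved exactly [7,8], and gives a necessary condition for the stability of F. Whether this condition is sufficient is a many-body question. Kuzian and Drechsler [8] pointed out that a rigorous answer requires control of all sectors with three or more magnons, and left this open. These sectors have been examined numerically for small magnon numbers [9,10]. The isotropic transition at $\alpha=1/4$ is known rigorously from a decomposition into three-site clusters [11], but that method does not reach the two-magnon threshold.

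In this work we prove that the two-magnon condition is sufficient for $\Delta\ge10$. We then prove that the partially polarized phase exists, and derive the critical behavior of its energy and magnetization. To our knowledge, none of these statements had been proved before. No numerical input is used.

## II. Model and method

The Hamiltonian is

$$
H=\sum_i\sum_{n=1,2}J_n\left(S_i^xS_{i+n}^x+S_i^yS_{i+n}^y+\Delta_nS_i^zS_{i+n}^z\right),\tag{1}
$$

with $J_1,J_2>0$ and $\Delta_2=-\Delta_1=\Delta\ge10$. We rotate every second spin by $\pi$ about $z$, so that the NN exchange is ferromagnetic. Positive constants $c,C$ depend only on $\Delta$ unless stated otherwise.

A spin configuration is a sequence of *domains* of parallel spins, separated by *walls*. Domains of length 1 and 2 are called *singles* and *doubles*. On the infinite chain we allow all configurations with finitely many walls. Let $W$ count walls and $N_s$ count singles, let $E_F$ be the energy of F, and put $J=1/\alpha$. Then

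$$
G\equiv2(H-E_F)/J_2=(J-2)\Delta W+2\Delta N_s-JT_1+T_2,\tag{2}
$$

where $T_n$ is the sum of the exchanges of antiparallel spins at distance $n$. Define

$$
\Lambda=\frac1\lambda=\Delta+1+\sqrt{\Delta^2+2\Delta+2},\qquad J_c=\frac1{\alpha_c}=\frac{\Lambda-1}{\Delta}=2+\frac{1+\lambda}{\Delta}.\tag{3}
$$

Thus $\Lambda-\lambda=2\Delta+2$, and

$$
\Lambda\ge22,\qquad J_c\le2.11.\tag{4}
$$

With $\eta=J_c-J$ we have $G=G_c-\eta A$. Here $A=\Delta W-T_1$ satisfies $(\Delta-1)W\le A\le(\Delta+1)W$.

**Two magnons.** We recall the solution of Refs. [7,8]. For total momentum $K$ and distance $r\ge1$,

$$
\begin{aligned}(Gu)(r)={}&[4\Delta(J-1)-2J\Delta\,\delta_{r1}+2\Delta\,\delta_{r2}]u(r)+2\cos K\,[u(r+2)+u(r-2)]\\&-2J\cos(K/2)\,[u(r+1)+u(r-1)],\end{aligned}
$$

with $u(0)=0$ and $u(-1)=u(1)$. At $K=\pi$ there is a bound state $u(2n+1)=(1+J\Delta)^{-n}$, $u(2n)=0$. Its energy is

$$
4\Delta(J-1)-2(1+J\Delta)-2/(1+J\Delta),
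$$

which increases with $J$ and vanishes at $J_c$.

Now take $J=J_c$ and $K=\pi+k$. The term in $\cos K$ shifts the energy by $(1+2\lambda-\lambda^2)k^2$. The last term produces a source $Jk(1+\lambda)\lambda^{n-1}$ at $r=2n$. The response of the even distances to the source $\lambda^{n-1}$ is

$$
\frac{\lambda^n}{2(1-\lambda^2)}\Big(n-\frac{\Delta\lambda}{1+\Delta\lambda}\Big).
$$

Second-order perturbation theory then gives the band $gk^2-v\eta+o(k^2+|\eta|)$, with

$$
v=2\Delta(1+\lambda^2),\qquad g=1+2\lambda-\lambda^2-\frac{1+\Delta\lambda^3}{2\lambda\Delta^2(1+\Delta\lambda)}>0.\tag{5}
$$

**Charges.** For lower bounds it suffices to take real wave functions $\psi$ of finite support. A *link* joins two configurations connected by a matrix element $t$. It contributes

$$
2t\psi\psi'\ge-w\psi^2-(t^2/w)\psi'^2
$$

for any $w>0$. We say that it *charges* $w$ to one end and $t^2/w$ to the other. We will show that the diagonal energy can pay all the charges. The choice $w=\Lambda/3$ gives, for any finite or square-summable sequence,

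$$
\Lambda\sum_{j\ge1}(x_j+\lambda x_{j-1})^2\ge\kappa\sum_{j\ge1}x_j^2-2\lambda x_0^2,\qquad\kappa=\tfrac23\Lambda-2\lambda>14.5.\tag{6}
$$

**Localization.** We also use the IMS formula [12]. If $\chi_j$ are real functions of the configuration $\sigma$ with $\sum_j\chi_j^2=1$, then

$$
\sum_j\langle\chi_j\psi|G|\chi_j\psi\rangle-\langle\psi|G|\psi\rangle=-\frac12\sum_{\sigma,\sigma'}G_{\sigma\sigma'}\psi_\sigma\psi_{\sigma'}\sum_j[\chi_j(\sigma)-\chi_j(\sigma')]^2.\tag{7}
$$

## III. Results

Let $m=S^z/L$ on a periodic ring of $L$ sites. For each $\Delta\ge10$ we prove the following.

**(I)** *For $0<\alpha\le\alpha_c$, one has $H\ge E_F$ on the infinite chain. For $0<\alpha<\alpha_c$, the two polarized states are the only ground states of every sufficiently long ring. For $\alpha>\alpha_c$ they are not ground states of long rings.*

**(II)** *There is an interval of $\alpha$ immediately above $\alpha_c$ in which all ground states of definite $S^z$ of long rings have $0.3<|m|<1/2$. Taking first $L\to\infty$ and then $\alpha\downarrow\alpha_c$,*

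$$
\frac12-|m|=\frac{2}{\pi\alpha_c}\sqrt{\frac{v\,(\alpha-\alpha_c)}{g}}\;[1+o(1)].\tag{8}
$$

*This holds for both the upper and the lower limit in $L$.*

For example, $\Delta=10$ gives $\alpha_c\simeq0.47516$ and $1/2-|m|\simeq5.96\sqrt{\alpha-\alpha_c}$.

### A. Positivity at the threshold

In this subsection $J=J_c$. We write configurations as lists of domain lengths, and denote a wall by the lengths of its two neighbors. By Eqs. (2) and (3), we can distribute the diagonal energy among the walls. A wall touching zero, one or two singles receives the *budget*

$$
1+\lambda,\qquad(\Lambda+\lambda)/2,\qquad\Lambda-1,\tag{9}
$$

respectively. Up to reflection there are five kinds of links:

| Kind | Link | Range | $t$ |
|---|---|---|---|
| (a) | $(a,b)\leftrightarrow(a-1,1,1,b-1)$ | $a,b\ge2$ | $-J$ |
| (b) | $(a+1,1,b)\leftrightarrow(a,1,b+1)$ | $a,b\ge1$ | $-J$ |
| (c) | $(a,b)\leftrightarrow(a-2,1,2,b-1)$ | $a\ge3,\ b\ge2$ | $1$ |
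| (d) | $(a+2,1,b)\leftrightarrow(a,1,b+2)$ | $a,b\ge1$ | $1$ |
| (e) | $(a+1,2,b)\leftrightarrow(a,2,b+1)$ | $a,b\ge1$ | $1$ |

At each end of a link, exactly one wall lies between the exchanged sites. The charge goes to that wall unless we say otherwise.

**Couples.** The bound state has an infinite tail, so we need a rule that decides which singles belong together.

- A single is *free* if both its neighbors have length at least 2.
- A *run* is a maximal sequence of free singles in which consecutive members are separated by exactly one domain.
- We group each run into *couples*, starting from the left. If the run has an odd number of members, the last one is *left over*.
- A couple is *bound* if the distance between its members is odd, and *loose* otherwise. The *outer domain* of a member is its neighbor on the side away from its partner.

Moving a single so that it remains free does not change the grouping.

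A double whose neighbors have length at least 2 is called *odd* if the domain beyond its left neighbor is a left-over single. Otherwise it is called *even*. When such a double splits into two free singles, these form a couple if and only if the double was even.

**Exact squares.** A *Q-link* is a link (d) whose single is bound at both ends, or a link (c) that splits a double into a bound couple $(1,2,1)$. Let $\psi_f$ and $\psi_n$ be the amplitudes at the ends where the two spins are farther and nearer. We charge $\Lambda$ to the far end and $\lambda$ to the near end, and keep the square

$$
Q=\Lambda(\psi_f+\lambda\psi_n)^2.
$$

A *D-link* is a link (e) with $a,b\ge2$. We charge 1 to each end and keep $D^2=(\psi+\psi')^2$.

**Ladders.** To each D-link we associate the configurations

$$
e_j=(a-j+1,\,1,\,2j-1,\,1,\,b-j+1),\qquad1\le j\le n.
$$

We take $n=\min(a,b)-1$ if the double is even, and $n=1$ if it is odd. Every loose couple occurs in exactly one such *ladder*, with $j\ge2$. The ladder contains the two NN links at the inner walls of each $e_j$. For $j<n$ it also contains the two at the outer walls.

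Let $D_j$ be the sum of the amplitudes reached from $e_j$ by its inner links. Then $D_1=D$, and we set $D_{n+1}=0$. For $j<n$, the outer links of $e_j$ reach the same configurations as the inner links of $e_{j+1}$. The ladder therefore contributes

$$
-2J\sum_{j=1}^n\psi(e_j)(D_j+D_{j+1}).\tag{10}
$$

For $j<n$, the combination $D_{j+1}+\lambda D_j$ is the sum of $\psi_f+\lambda\psi_n$ over two Q-links. In these links one spin stays at its position in $e_j$, while the other jumps over its position in $e_j$. Hence $\Lambda(D_{j+1}+\lambda D_j)^2$ is at most twice the sum of the two squares $Q$. No Q-link is used twice in this way.

We charge $0.9\Lambda$ to each inner wall of $e_1$, and $9.5$ to each inner wall of the other $e_j$. By Eqs. (4) and (6), the remaining loss in Eq. (10) is at most

$$
\begin{aligned}\frac{J^2}{1.8\Lambda}(D_1+D_2)^2+\frac{J^2}{19}\sum_{j\ge2}(D_j+D_{j+1})^2&\le0.226D^2+0.94\sum_{j\ge2}D_j^2\\&\le0.24D^2+0.13\sum Q.\end{aligned}\tag{11}
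$$

**Other links.** All remaining links are charged as follows.

| Kind | One end | Other end |
|---|---|---|
| (a) | $0.9\Lambda$ to the wall $(1,1)$ | $5\lambda$ |
| (b) | $J$ | $J$ |
| (c), $b=2$ | $3\Lambda/8$ to the wall $(1,2)$ | $8\lambda/3$ |
| (c), $b\ge3$ | $\Lambda/8$ to the wall $(1,2)$ | $8\lambda$ |
| (d) | $1$ | $1$ |
| (e), $(1,2,b+1)\leftrightarrow(2,2,b)$, $b\ge2$ | $\Lambda/4$ to the wall $(1,2)$ | $4\lambda$ to the wall $(2,2)$ |
| (e), $(1,2,2)\leftrightarrow(2,2,1)$ | $1$ to the wall $(1,2)$ | $1$ to the wall $(2,1)$ |

In the last two rows, the charge has been moved to the wall next to the single. Through this table, a wall between a single and a longer domain pays at most $J+3\Lambda/8$.

**Balance.** We now compare the charges with the budgets (9). The following cases exhaust all walls.

1. *A wall $(1,1)$* pays $0.9\Lambda<\Lambda-1$.

2. *A wall between a single that is not bound and a longer domain* has a budget above $\Lambda/2$. An inner wall of a loose couple pays $9.5+1<11$. Any other such wall pays at most $J+3\Lambda/8$, plus at most $10\lambda/3$ from case 6. This is affordable because $\Lambda/8\ge2.75>J+10\lambda/3$.

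3. *A wall between two domains of length at least 3* pays $5\lambda+2\cdot8\lambda<1$.

4. *A wall $(2,b)$ with $b\ge3$, where the double has a single on its other side,* pays $5\lambda+8\lambda/3<1$.

5. *The two walls of a bound single* have total budget $\Lambda+\lambda$. The inward jump is a Q-link and costs $\Lambda$. The NN links of a bound couple belong to ladders, unless a member has an outer domain of length 2. The exceptions are then the outward link of that member and the inward link of its partner. We assign both charges to that member.

   With $b$ the length of the outer domain, the charge beyond $\Lambda$ is $\lambda$ for $b\ge4$, which exactly fits the budget. It is $1$ for $b=3$, and at most $3\Lambda/8+2J$ for $b=2$.

   For $b=2,3$, keep this single fixed and move its partner along Q-links. Apply Eq. (6), with $x_0$ the amplitude where the two have merged into a double.

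   - For $b=3$ we use $1/12$ of these squares. This supplies $\kappa/12>1$, and charges $\lambda/6$ to the wall $(2,3)$ of the double.
   - For $b=2$ we use $6/7$ of them. This supplies $6\kappa/7$, which suffices because $11\Lambda/56>4.32>2J+5\lambda/7$. It charges $12\lambda/7$ to the wall $(2,2)$ of the double.

   Each Q-link is used at most once in this step.

6. *A wall $(2,b)$ with $b\ge3$, where the other neighbor of the double has length at least 2,* pays 1 for its D-link. Its NN link belongs to a ladder. Its link (c) is treated as follows.

   - If $b\ge4$ and the double is even, this is a Q-link. It costs $\lambda$, which exactly fits the budget.
   - If $b\ge4$ and the double is odd, it costs $8\lambda/3$. We pass the excess $5\lambda/3$ to the right wall of the left-over single. That wall receives at most two such charges.
   - If $b=3$, the excess including case 5 is at most $5\lambda/3+\lambda/6<2\lambda$. We use the D-link that shortens this neighbor to length 2, whose other end has amplitude $\psi'$:
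   $$
   \tfrac13(\psi+\psi')^2\ge2\lambda\psi^2-\frac{2\lambda}{1-6\lambda}\psi'^2.
   $$
   This covers the excess, and charges at most $11\lambda/4$ to the resulting wall $(2,2)$. Each D-link is used at most twice in this step.

7. *A wall $(2,2)$* pays at most $5\lambda+2(4+\frac{12}{7}+\frac{11}{4})\lambda<22\lambda\le1$.

All charges are paid. Each $Q$ retains a fraction at least $1-0.13-6/7>0$, and each $D^2$ a fraction at least $1-0.24-2/3>0$. The walls in cases 1–4 and 7 retain a strictly positive surplus.

Call a *pair* either a bound couple or a double whose two neighbors have length at least 3. Call a wall a *defect* if it belongs to no pair. Every defect either has a surplus or is next to a wall $(2,2)$. If $N_d$ counts defects, we have proved

$$
\langle\psi|G_c|\psi\rangle\ge c\Big(\sum Q+\sum D^2+\langle\psi|N_d|\psi\rangle\Big).\tag{12}
$$

### B. Repulsion between pairs

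Move a double to the right along D-links, and let $x_b$ be the amplitude when its right neighbor has length $b\ge2$. The discrete Hardy inequality states that $\sum_{j\ge1}y_j^2/j^2\le4\sum_{j\ge1}(y_j-y_{j-1})^2$ if $y_0=0$. Applied to $y_j=|x_{j+2}|-|x_2|$, it gives

$$
\sum_b x_b^2/b^2\le C\Big[x_2^2+\sum_b(x_b+x_{b+1})^2\Big].
$$

The right side is controlled by Eq. (12), since the wall $(2,2)$ is a defect. Equation (6), divided by $b^2$, extends the bound to bound couples by moving their left member. Therefore

$$
G_c\ge cX,\qquad X=N_d+\sum_{\rm pairs}b^{-2},\tag{13}
$$

where $b$ is the length of the domain to the right of the pair.

Suppose that all walls lie in an interval of length $\ell$, and that there are $n$ pairs. Then $W\le N_d+4n$ and $N_d\le\ell$. By convexity, $\sum b^{-2}\ge(n-1)_+^3/\ell^2$. For $\eta>0$ and any fixed $C_0$, it follows that

$$
X\ge c\,(W-4)_+^3/\ell^2,\qquad X-C_0\eta W\ge-C(\eta^{3/2}\ell+\eta).\tag{14}
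$$

We need one more property of $X$. Let $m_I$ be the magnetization per site in a window $I$ of $\ell>40$ sites.

**(P)** *If $|m_I|\le0.4$, then $I$ contains a defect, or a domain with $b\le40$ that appears in Eq. (13).*

Otherwise, all walls in $I$ belong to at most $\ell/40+1$ pairs on a common background. The number of minority spins is then at most $\ell/20+2<\ell/10$, a contradiction.

### C. Rings and proof of (I)

Besides the periodic ring we use the *twisted* ring. In it, the bonds across one point are defined with the spins on one side rotated by $\pi$ about $x$. A twist can be moved by a unitary transformation, and two twists cancel. Walls and $|m_I|$ are defined after moving the twist out of the region concerned. Let $G_L$ denote $G$ on either ring, and let $E_L$ be the lower of the two ground-state energies.

Take a ring state and an arc. Suppose that the probability of a wall within four sites of either end of the arc is at most $p$. Measure the two end spins, discard the exterior, and continue the measured values to infinity. This gives a mixed state $\rho$ of the infinite chain, and

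$$
\mathrm{Tr}\,\rho G\le\langle G_L\rangle-E_L+Cp.\tag{15}
$$

To see this, keep the exterior instead, and fill the arc with spins that have no walls. Insert a twist if the two measured spins differ. The resulting ring state has energy at least $E_L$. Every bond term of $G$ vanishes on parallel spins, so the terms touching or straddling an end have expectation $O(p)$ in all three states. The other original terms keep their expectations. This proves Eq. (15). In the same way, opening the whole ring at one point changes its energy by $O(p)$.

For $\alpha\le\alpha_c$, Eq. (12) gives $G\ge|\eta|(\Delta-1)W\ge0$. Now fix $\alpha<\alpha_c$, and allow constants to depend on it. Suppose that a periodic ring has a ground state in an unpolarized sector. Its energy is at most zero, and $W\ge2$.

Opening the ring anywhere gives $\langle W\rangle\le C$. We can therefore open it at a point where $p=O(1/L)$. This gives $2|\eta|(\Delta-1)\le O(1/L)$, which is false for large $L$.

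For $\alpha>\alpha_c$, a truncated wave packet of the two-magnon bound state has negative energy. This proves (I).

### D. Spontaneous magnetization

From now on $\eta>0$ is small and $L$ is large. A low density of walls does not by itself imply $m\ne0$, because a few isolated walls could destroy the magnetization. We exclude this by showing that there is an energy barrier at every length scale.

Let $\Gamma(\ell,\theta)$ be the minimum of $\langle G_L\rangle-E_L$ over normalized states of either ring that have $|m_I|\le\theta$ in a fixed window of $\ell$ sites.

**A fixed scale.** Fix $\ell_0>40$. Take a state with $|m_I|\le0.4$ in a window of $\ell_0$ sites, and with excess energy $E\le1$. Enlarge $I$ by $R\ge\ell_0$ sites on each side, with $\eta R\le1$. On this arc, Eq. (15) with $p=1$ gives $\mathrm{Tr}\,\rho G_c\le C$. Equations (13) and (14) then give $\langle W\rangle\le CR^{2/3}$.

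There is thus a smaller arc containing $I$ for which $p\le CR^{-1/3}$. Applying Eq. (15) to it, and using (P), we find

$$
E\ge c/1600-C\eta R-CR^{-1/3}.
$$

Choose $R$ large and then $\eta$ small. We obtain $\Gamma(\ell_0,0.4)\ge2\gamma$, where $\gamma>0$ does not depend on $\ell_0$.

**Doubling the scale.** Let $\theta\ge0.3$. A window of $2\ell$ sites with magnetization at most $\theta$ in absolute value contains a window $I$ of $\ell$ sites with $|m_I|\le\theta$. Either one of its halves has this property, or the halves have opposite signs and we slide $I$ from one to the other.

Let $f_I$ equal 1 for $|m_I|\le\theta$ and 0 for $|m_I|\ge\theta+\delta$, and let it be linear in between. On the support of the state, $\sum_If_I^2\ge1$. Use Eq. (7) with $\chi_I=f_I/(\sum f^2)^{1/2}$.

A link changes at most four of the $m_I$, each by $O(1/\ell)$. Only $O(\ell)$ links from a given configuration change any of them. The error is therefore at most $C/(\ell\delta^2)$. With $\delta=\ell^{-1/4}$,

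$$
\Gamma(2\ell,\theta)\ge\Gamma(\ell,\theta+\ell^{-1/4})-C\ell^{-1/2}.\tag{16}
$$

Both losses are summable over $\ell_k=2^k\ell_0$. We fix $\ell_0$ so large that their sums are below $0.1$ and $\gamma$, respectively. Then $\Gamma(\ell_k,0.3)\ge\gamma$ whenever $\ell_k\le L$.

We apply the same step once more, using all windows of the largest length $\ell_k$, which exceeds $L/2$.

- On the twisted ring, $m_I$ changes sign when the window goes around the ring. Hence some window always has $|m_I|\le0.3$.
- On the periodic ring the same holds if $|m|\le0.3$, since $m$ is the average of the $m_I$.

All these states lie at least $\gamma$ above $E_L$. Thus $E_L$ belongs to the periodic ring, and its ground states have $|m|>0.3$.

**A local expression for $m$.** Take a ground state with $m>0.3$. Let $P_k$ be the probability, averaged over positions, that a window of length $\ell_k$ has $|m_I|\le1/4$.

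Multiply the ground state by $f_I$, with $\theta=1/4$ and $\delta=0.05$. Only bonds across the ends of $I$ change $f_I$, so the unnormalized excess energy is at most $C\ell_k^{-2}$. The barrier gives $P_k\le C\ell_k^{-2}$.

On the other hand, opening the ring and using Eqs. (13) and (14) gives $\langle X\rangle\le C\eta^{3/2}L$ for large $L$. By (P), $P_k\le C\ell_k\eta^{3/2}$. Together, these bounds imply $\sum_kP_k\le C\eta$.

Consider nested windows of lengths $\ell_k$ with a common left end. If one has negative magnetization, the next has magnetization at most $1/4$. Suppose that the smallest is negative and that none has $|m_I|\le1/4$. Then all are negative, which implies $m\le1/4$, a contradiction. The smallest window is therefore negative with average probability $O(\eta)$, and

$$
\frac12-m=\frac{\langle Y\rangle}{L}+O(\eta),\qquad Y=\sum_{|I|=\ell_0}\Big(\frac12-|m_I|\Big).\tag{17}
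$$

The operator $Y$ is a sum of local terms and obeys $0\le Y\le\ell_0W$. It equals 2 on all two-magnon states.

### E. Critical behavior and proof of (II)

Let $\mathcal E(t)$ be the limiting ground-state energy per site of $G(t)=G_c-\eta(A+tY)$, for $|t|\le1$. With $\nu=\eta(v+2t)$, we claim that

$$
\mathcal E(t)=\int\frac{dk}{2\pi}\min(0,gk^2-\nu)+o(\eta^{3/2})=-\frac{2\nu^{3/2}}{3\pi\sqrt g}+o(\eta^{3/2}).\tag{18}
$$

The proof uses the mapping of impenetrable bosons to fermions [13], in boxes of length $\ell\simeq M/\sqrt\eta$. We keep $M\ge1$ fixed while $\eta\to0$.

**Upper bound.** Let $n$ be the number of integers $j\ge1$ with $g\pi^2j^2/\ell^2<\nu$. Choose a normalized smooth function $\Phi$, compactly supported in $0<y_1<\dots<y_n<1$. We can make $\int|\nabla\Phi|^2$ arbitrarily close to $\pi^2\sum_{j\le n}j^2$.

Superpose products of $n$ two-magnon bound states with momenta $\pi+k_j$ and weight $\hat\Phi(\ell k_1,\dots,\ell k_n)$, cut off smoothly at a small fixed $|k_j|$. The bound state is smooth in $K$ and decays exponentially in $r$. Up to a norm smaller than any power of $1/\ell$, the pairs are therefore ordered, far apart, and away from the ends of the box. We discard the remainder.

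The energy can thus be made equal to $\sum_{j\le n}(g\pi^2j^2/\ell^2-\nu)+o(\eta)$. Filling the ring with such boxes and letting $M\to\infty$ gives the upper bound.

**Lower bound in one box.** In this step constants may depend on $M$. We have $G(t)\ge cX-C\eta W$. By Eq. (14), this is nonnegative for small $\eta$ on configurations that have a defect, or that have more than some number $W_0(M)$ of walls.

A configuration without defects has even $W$ and an even number $N\le W$ of reversed spins. The parity of $W$ is conserved, and so is $N$ when $W$ is even. Only sectors with $N=2n\le W_0$ can therefore have negative energy.

In such a sector, order the reversed spins as $x_1<\dots<x_{2n}$. Let $s=\min_j(x_{2j+1}-x_{2j})$, with $s=\infty$ for $n=1$. Then $X\ge s^{-2}$. Apply Eq. (7) with the sine and cosine of an angle that varies from $0$ to $\pi/2$, linearly in $\ln s$, between $s=\ell^{1/4}$ and $s=\ell^{1/2}$. The number of links from each configuration is bounded, so the error is at most $C/(s\ln\ell)^2=o(1)X$. By Eq. (13), we can absorb it by replacing $G_c$ with $[1-o(1)]G_c$.

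The part with $s\le\ell^{1/2}$ has positive energy, because $X\ge1/\ell\gg\eta$. In the other part, the $n$ two-magnon systems $(x_{2j-1},x_{2j})$ neither interact nor exchange their order. Extending the wave function antisymmetrically gives a state of $n$ free fermions with the same energy. Their one-particle operator is

$$
h=[1-o(1)]G_c-\eta(A+2t),
$$

acting on two-magnon states in the box. Let $\Pi$ project on these states, and let $h_-$ be the negative part of $h$ on the infinite chain. The energy is at least

$$
-\mathrm{Tr}\,\Pi h_-\ge-\ell\int\frac{dK}{2\pi}\,\mathrm{Tr}\,h_-(K).
$$

The two-magnon continuum of $G_c$ lies above $2(\Lambda+\lambda)-4-4J_c>0$. By Eq. (12), the only zero mode is the bound state at $K=\pi$. Hence only the band of Eq. (5) contributes, and the box energy is at least $-2\ell\nu^{3/2}/(3\pi\sqrt g)-o(\eta)$.

**Division into boxes.** Open a ring ground state of $G(t)$. Equations (13) and (14) give $\langle W\rangle\le C\sqrt\eta\,L$. Mark points at spacing $\ell$, and put $\xi=\beta/\sqrt\eta$ with $\beta$ small. For a suitable offset, the mean probability of a wall within distance $\xi+3$ of a marked point is at most $C\beta$.

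At each marked point use the partition $(\sin\vartheta,\cos\vartheta)$. The angle rises linearly from $0$ to $\pi/2$ as the distance to the nearest wall grows from $\xi/2$ to $\xi$. Only a bounded number of links change this distance, each by at most 3. The error in Eq. (7) for the product of these partitions is therefore at most $C\beta/(\xi^2\ell)$ per site, or $C\eta^{3/2}/(\beta M)$.

Each factor $\sin\vartheta$ creates a buffer without walls. In terms of wall variables, the energy is a sum over the boxes between these buffers. Boxes longer than $\ell$ occupy an expected fraction $O(\beta)$ of the chain. By Eqs. (13) and (14), their energy is at least $-C\eta^{3/2}$ per site. For the other boxes we use the preceding bound.

The total error per site is $C\eta^{3/2}[\beta+1/(\beta M)]+o(\eta^{3/2})$, with $C$ independent of $M$ and $\beta$. Taking $\eta\to0$, then $M\to\infty$, and then $\beta\to0$ proves Eq. (18).

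Finally, use any ground state at $t=0$ as a trial state for $G(t)$. As $L\to\infty$, this gives $\mathcal E(t)\le\mathcal E(0)-\eta t\langle Y\rangle/L$. Taking both signs of $t$, then $\eta\to0$, and then $t\to0$, we obtain

$$
\langle Y\rangle/L=(2/\pi)\sqrt{v\eta/g}\,[1+o(1)].
$$

Together with Eq. (17) and $\eta=(\alpha-\alpha_c)/(\alpha\alpha_c)$, this proves (II).

## IV. Discussion

For $\Delta\ge10$ we have determined the boundary of the F phase exactly, and shown that the transition is continuous. The curve $\alpha_c(\Delta)$ follows as an upper bound from the known two-magnon energy [7,8]. The new statement is that no state with any number of reversed spins becomes unstable earlier.

The adjacent phase has a spontaneous unsaturated magnetization, in agreement with the numerical results of Refs. [4,6]. The direct transition from F to an antiferromagnet suggested in Ref. [2] therefore cannot extend to all $\Delta_1<-1$. The exponent in Eq. (8) is the one expected for a Pokrovsky–Talapov transition [14]. Energy asymptotics analogous to Eq. (18) have been proved for elementary bosons with repulsive interactions [15]. Energy barriers have been used in a different way to prove symmetry breaking in gapless magnets [16].

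The proof also applies with a field term $-B\sum_iS_i^z$ and independent anisotropies $\Delta_1<0$ and $\Delta_2$. Put $\Lambda=1/\lambda=1+|\Delta_1|/\alpha$. The two-magnon instability [7,8] occurs at

$$
B_s=J_2\left[\Delta_2+1-(\Lambda-\lambda)/2\right].\tag{19}
$$

At this field, $G$ equals the operator with the budgets (9), plus $(2B_s/J_2)\sum_in_in_{i+2}$, where $n_i=1/2-S_i^z$. Section III A used only those budgets and the bounds (4). Thus Eq. (19) is the exact saturation field whenever $\alpha\ge0.474$, $|\Delta_1|\ge21\alpha$ and $B_s\ge0$. This settles the question of Ref. [8] in that region.

The constant 10 is not optimized, but some restriction on $\Delta$ is necessary. At $\Delta=1$ the transition is at $\alpha=1/4$ [11], whereas Eq. (3) would give $0.309$. For general $\Delta\ge1$, a three-site argument in the spirit of Ref. [11] guarantees F only for $\alpha\le\Delta/(2\Delta+2)$, which is below $\alpha_c$.

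Our theorems do not cover the weak anisotropies studied in Ref. [2], where a first-order transition is expected [17]. Nor do they locate the upper boundary of the partially polarized phase or address the dimer and spin fluid phases. The numerical restriction enters the many-body argument only through Eq. (12), so a sharper balance of charges would extend both results to smaller $\Delta$.
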